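\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rn}{\mathbf{n}}
\newcommand{\rmm}{\mathbf{m}}
\newcommand{\ub}{\bar{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Equidistribution modulo one along very smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Diophantine number $\alpha$, we show that $\alpha n$ equidistributes modulo one as $n$ runs over the $y$-smooth integers up to $x$, for $y$ as small as $(\log\log\log x)^{1+\eps}$. The result is effective, and it allows polynomial phases and multiplicative coefficients.
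\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A positive integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. Let $S(x,y)$ be the set of $y$-smooth integers up to $x$, and let $\Psi(x,y)$ be its cardinality. We write $e(t)=e^{2\pi it}$, we denote by $\|t\|$ the distance from $t$ to $\bZ$, and $\log_k$ is the $k$-fold iterated logarithm.

For irrational $\alpha$, Weyl's theorem says that the sequence $\alpha n$ is equidistributed modulo one. Daboussi's theorem \cite{DD74} adds that $e(\alpha n)$ is orthogonal to every multiplicative function of modulus at most $1$. The question of which sparse sets of integers inherit the latter property goes back to Dupain, Hall and Tenenbaum \cite{DHT82}. Exponential sums over smooth numbers were estimated by Fouvry and Tenenbaum \cite{FT91}, and Daboussi's theorem was extended to smooth numbers by de la Bret\`eche and Tenenbaum \cite{BT05}. Drappeau obtained the following range.

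\begin{thm}[{\cite[Th\'eor\`eme 1.3]{Dra15}}]\label{known}
There is a constant $C>1$ such that, for every irrational $\alpha$ and every multiplicative function $f$ with $|f|\le 1$,
\[
\sum_{n\in S(x,y)}f(n)e(\alpha n)=o(\Psi(x,y))
\qquad\text{as } x\to\infty,\quad (\log x)^C\le y\le x.
\]
\end{thm}

Much is now known when $y$ exceeds a suitable power of $\log x$. There are strong bounds for linear phases \cite{Har16,DSh24,GL26}, for higher powers \cite{DS16} and for nilsequences \cite{MW22}, as well as results on Diophantine approximation \cite{NR26}. In this range $\Psi(x,y)$ is at least a fixed power of $x$, and the methods depend on this.

The situation changes at $y=\log x$. For $y\le\log x$ one has $\Psi(x,y)=x^{o(1)}$, and the conclusion of Theorem \ref{known} fails for some Liouville numbers (see Proposition \ref{liouville}). The problem is then whether it survives for numbers such as $\sqrt2$. To our knowledge, this has not been decided for any choice of $y=y(x)\le\log x$.

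For bounded $y$ this problem belongs to the theory of $\times2,\times3$. Furstenberg \cite{Fur67} proved that $\{2^a3^b\alpha\}$ is dense modulo one for irrational $\alpha$, and an effective version is given in \cite{BLMV09}. It is not known whether this orbit is equidistributed when $\alpha=\sqrt2$. Einsiedler and Fish \cite{EF10} classified the invariant measures of semigroups of polynomial growth. Non-concentration of measures invariant under several circle endomorphisms is studied in the recent preprint \cite{NC26}, which we do not use. In this paper we prove equidistribution as soon as the number of available primes is a large multiple of $\log_3x$.

\subsection{Main results}
A real number $\alpha$ is \emph{Diophantine} if there are $\gamma,M>0$ such that $\|r\alpha\|\ge\gamma r^{-M}$ for all $r\in\bN$. Every real algebraic irrational is Diophantine, and so are $e$ and $\pi$. We begin with the statement for a fixed polynomial.

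\begin{thm}\label{diothm}
Let $A\ge1$, and let $P\in\bR[t]$ have a Diophantine coefficient other than the constant term. There are $C,c>0$, depending only on $A$ and $P$, such that the following holds whenever $x$ is large and
\begin{equation}\label{range}
C\log_3x\,\log_4x\le y\le(\log x)^A.
\end{equation}
For every arc $J\subset\bR/\bZ$,
\begin{equation}\label{discrepancy}
\frac{\#\{n\in S(x,y):P(n)\bmod1\in J\}}{\Psi(x,y)}=|J|+O\big(e^{-y^c}\big),
\end{equation}
and for every multiplicative function $f$ with $|f|\le1$,
\begin{equation}\label{daboussi}
\sum_{n\in S(x,y)}f(n)e(P(n))\ll\Psi(x,y)\,e^{-y^c}.
\end{equation}
The implied constants depend only on $A$ and $P$.
\end{thm}

Since $A$ is arbitrary, \eqref{range} overlaps the range of Theorem \ref{known}. For Diophantine $\alpha$, the theorems of Weyl and Daboussi therefore hold on $S(x,y)$ for all $C\log_3x\log_4x\le y\le x$. At the lower end of this range, $S(x,y)$ has only $(\log x)^{O(\log_3x)}$ elements.

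Theorem \ref{diothm} follows from an estimate which is uniform on the minor arcs. Put
\[
\ub=\frac{\min(y,\log x)}{\log y}.
\]

\begin{thm}\label{mainthm}
Let $A\ge1$, $d\in\bN$ and $0<\kappa<1$. There is $c>0$ with the following property. Let $x\ge3$ and $2\le y\le(\log x)^A$, and let $P(t)=\sum_{j=0}^d\alpha_jt^j\in\bR[t]$. Suppose that, for some $1\le k\le d$,
\begin{equation}\label{minor}
\|r\alpha_k\|>x^{\kappa-k}\qquad\text{for all integers }1\le r\le x^\kappa.
\end{equation}
Then every multiplicative function $f$ with $|f|\le1$ satisfies
\begin{equation}\label{mainbound}
\frac1{\Psi(x,y)}\bigg|\sum_{n\in S(x,y)}f(n)e(P(n))\bigg|
\ll e^{-y^c}+(\log\log x)\,e^{-c\ub}.
\end{equation}
Both $c$ and the implied constant depend only on $A$, $d$ and $\kappa$.
\end{thm}

Rational frequencies are allowed in Theorem \ref{mainthm}. This yields cancellation over multiplicative subgroups with no assumption on their size.

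\begin{cor}\label{subgroup}
There are absolute constants $C,c>0$ with the following property. Let $q$ be large and $C\log_3q\log_4q\le y\le\log q$. If a subgroup $\Gamma$ of $(\bZ/q\bZ)^\times$ contains the class of every prime $p\le y$, then
\[
\max_{(a,q)=1}\bigg|\sum_{h\in\Gamma}e(ah/q)\bigg|\ll|\Gamma|\,e^{-y^c}.
\]
\end{cor}

For the smallest admissible $y$, counting smooth numbers below $q$ produces only $(\log q)^{O(\log_3q)}$ elements of $\Gamma$. This is far fewer than the sum-product method of \cite{BGK06} requires.

We do not treat $y$ tending to infinity more slowly than in \eqref{range}, and we do not claim that the lower bound there is necessary. It comes from the factor $\log\log x$ in \eqref{mainbound}, which enters at one point, in \eqref{deep}.

\subsection{Outline of the proof of Theorem \ref{mainthm}}
Suppose for simplicity that $P(t)=\alpha t$. We replace the uniform measure on $S(x,y)$ by the law of a random smooth integer $\rn$ with independent prime exponents. We work at the scale $y^\ell$, where $\ell$ is a small power of $y$. The smooth numbers are very sparse near $x$, but below $y^\ell$ they have dimension close to one. The proof consists of two statements.
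\begin{enumerate}
\item (Proposition \ref{high}) If the exponential sum is large, then for some small integer $q$ the law of $q\alpha\rn$ gives large mass to the $y^{-\ell}$-neighbourhood of $0$.
\item (Proposition \ref{low}) If $\theta$ lies on the minor arcs at scale $x$, then the law of $\theta\rn$ gives small mass to this neighbourhood.
\end{enumerate}
The strategy of converting a large Fourier coefficient into concentration, and then excluding concentration by a Diophantine hypothesis, is due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM11}. A version in which the second step is a direct count appears in \cite{Kim21}.

For (1), we split off from $\rn$ two independent factors of size about $y^\ell$ and apply Vinogradov's bilinear method to them.

The main point is (2), which has to connect the scales $x$ and $y^\ell$. Suppose that $\theta n$ is very close to an integer $a$. The minor arc condition shows that many primes divide $n$ to a substantially higher power than they divide $a$. We choose a set $T$ of such primes and divide $n$ by suitable powers of them, obtaining an integer $N$. Then $\theta N$ is extremely close to a fraction whose denominator is supported exactly on $T$. Once the rough size of this denominator is specified, the fraction is determined by $N$. Hence $N$ determines $T$ and almost determines $n$. There are exponentially many choices for $T$, so the integers $n$ we started from must be exponentially rare. Specifying the rough size costs the factor $\log\log x$.

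\section{Preliminaries}

\subsection{Notation}
In Sections 2--4 the parameters $A,d,\kappa$ are fixed. Implied constants and the positive constants $c_1,c_2$ depend only on them, except in the proof of Theorem \ref{diothm}, where they may depend on $P$. The bound \eqref{mainbound} is trivial for bounded $y$. We therefore assume that $y\le(\log x)^A$ and that $y$ is large in terms of $A,d,\kappa$. In particular $y\le x$ and
\begin{equation}\label{ubar}
\frac{y^{1/A}}{\log y}\le\ub\le\log x.
\end{equation}
We write $S(y)$ for the set of all $y$-smooth integers, $v_p$ for the $p$-adic valuation, and $\Omega(n)=\sum_pv_p(n)$.

\subsection{A random smooth integer}
Let $\sigma=\sigma(x,y)>0$ be the solution of $\sum_{p\le y}(\log p)/(p^\sigma-1)=\log x$, and put
\[
\zeta(\sigma,y)=\prod_{p\le y}(1-p^{-\sigma})^{-1}.
\]
Hildebrand and Tenenbaum \cite[Theorems 1 and 2]{HT86} proved that, uniformly for $x\ge y\ge2$,
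\begin{align}
\Psi(x,y)&=\frac{x^\sigma\zeta(\sigma,y)}{\sigma\sqrt{2\pi\phi}}
\left(1+O\Big(\frac{\log y}{\log x}+\frac{\log y}y\Big)\right),\label{HT1}\\
\sigma&=\frac{\log(1+y/\log x)}{\log y}
\left(1+O\Big(\frac{\log\log(1+y)}{\log y}\Big)\right),\label{HT2}
\end{align}
where $0<\phi\ll(1+(\log x)/y)\log x\log y$. We need three consequences:
\begin{equation}\label{saddle}
x^\sigma\zeta(\sigma,y)\ll y\,\Psi(x,y),\qquad
\sigma\log x\gg\ub\log\Big(2+\frac y{\log x}\Big),\qquad
\sigma\le1-\frac1{2A}.
\end{equation}
If $y\le\log x$, then $\sigma\asymp y/(\log x\log y)$ and $\phi\ll(\log x)^2(\log y)/y$. If $y>\log x$, then $\sigma\asymp\log(2+y/\log x)/\log y\ll1$ and $\phi\ll y\log y$. This gives the first two estimates. The third follows from \eqref{HT2} and $y/\log x\le y^{1-1/A}$.

Let $\rn$ be the random element of $S(y)$ with law
\[
\bP(\rn=n)=\frac{n^{-\sigma}}{\zeta(\sigma,y)}.
\]
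The exponents $v_p(\rn)$, $p\le y$, are independent geometric random variables. Define $w(t)=(t/x)^\sigma$ for $0<t\le x$ and $w(t)=0$ for $t>x$. For every function $F$ on $S(y)$,
\begin{equation}\label{transfer}
\sum_{n\in S(x,y)}F(n)=x^\sigma\zeta(\sigma,y)\,\bE\big[F(\rn)w(\rn)\big].
\end{equation}

\subsection{Bilinear Weyl sums}
The next lemma is standard. It is deduced from Weyl's inequality in several variables in Appendix \ref{appendix}.

\begin{lem}\label{bilinear}
There is $B=B(d)\ge1$ with the following property. Let $Z\ge2$ be an integer, let $0<\eta<1/2$, and let $|a_m|,|b_m|\le1$. Let $W:\bN\to[0,1]$ be non-decreasing up to some point and zero afterwards. If $R(t)=\sum_{j=0}^d\beta_jt^j\in\bR[t]$ satisfies
\[
\bigg|\sum_{m_1,m_2\le Z}a_{m_1}b_{m_2}W(m_1m_2)e(R(m_1m_2))\bigg|\ge\eta Z^2\log Z,
\]
then there is an integer $1\le q\le\eta^{-B}$ such that $\|q\beta_j\|\le\eta^{-B}Z^{-2j}$ for $1\le j\le d$.
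\end{lem}

\subsection{Parameters}
With $B$ as in Lemma \ref{bilinear}, we set
\begin{equation}\label{parameters}
\eps=\frac\kappa{2d},\qquad \tau=\frac1{80AB},\qquad
\ell=\lfloor y^\tau\rfloor,\qquad Z=\big\lfloor y^{(1+\tau)\ell}\big\rfloor.
\end{equation}
Then $y^\ell\le Z\le y^{2\ell}$. By \eqref{ubar},
\begin{equation}\label{small}
\ell\log y=o(\ub)\quad\text{as }y\to\infty,\qquad\text{and hence}\qquad Z^2\le x^{\eps/2}.
\end{equation}

\section{Multiplicative structure of a random smooth integer}

\subsection{Two independent factors}
Partition the primes up to $y$ into two sets $\cP_1$ and $\cP_2$, each with at least $y/(3\log y)$ elements.

\begin{lem}\label{split}
There are independent random elements $\rn',\rmm_1,\rmm_2$ of $S(y)$ whose product has the law of $\rn$, and sets $\cM_1,\cM_2\subset\{1,\dots,Z\}$, such that the following hold for $i=1,2$.
\begin{enumerate}
\item Every element of $\cM_i$ is composed of primes in $\cP_i$.
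\item $\bP(\rmm_i\notin\cM_i)\le2e^{-\tau^2\ell/3}$.
\item $\bP(\rmm_i=m)\le Z^{-1+4\tau}$ for all $m\in\cM_i$.
\item $\bP(\rn'=n)\le e^{2\ell}\,\bP(\rn=n)$ for all $n\in S(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the infinite divisibility of the geometric law. The generating function of $v_p(\rn)$ is
\[
\frac{1-p^{-\sigma}}{1-zp^{-\sigma}}=\exp\bigg(\sum_{j\ge1}\frac{p^{-j\sigma}}j(z^j-1)\bigg).
\]
So $v_p(\rn)$ has the law of $\sum_jjX_{p,j}$, where the $X_{p,j}$ are independent Poisson variables with means $p^{-j\sigma}/j$. Put $\lambda_i=\ell/|\cP_i|$. For $p\in\cP_i$, the last estimate in \eqref{saddle} gives
\[
\lambda_i\le y^{-1+2\tau}\le y^{-\sigma}\le p^{-\sigma}.
\]
We may therefore write $X_{p,1}=Y_p+Y_p'$, with independent Poisson variables of means $\lambda_i$ and $p^{-\sigma}-\lambda_i$. Define
\[
\rmm_i=\prod_{p\in\cP_i}p^{Y_p},\qquad
\rn'=\prod_{p\le y}p^{Y_p'+\sum_{j\ge2}jX_{p,j}}.
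\]
These variables are independent, and their product has the law of $\rn$.

Let $\cM_i$ consist of the integers $m$ composed of primes in $\cP_i$ for which $|\Omega(m)-\ell|\le\tau\ell$. Such integers are at most $Z$. The variable $\Omega(\rmm_i)$ is Poisson with mean $\ell$, so (2) is Chernoff's bound. For $m\in\cM_i$,
\[
\bP(\rmm_i=m)\le\lambda_i^{\Omega(m)}\le y^{-(1-2\tau)(1-\tau)\ell}
\le y^{-(1-4\tau)(1+\tau)\ell}\le Z^{-1+4\tau},
\]
which is (3). Finally, $\bP(\rmm_1=\rmm_2=1)=e^{-2\ell}$, and (4) follows by independence.
\end{proof}

\subsection{The contribution of a small set of primes}
For a set $U$ of primes, write $n_U=\prod_{p\in U}p^{v_p(n)}$.

\begin{lem}\label{spread}
There is $c_1>0$ such that the following holds with $\omega=\lfloor c_1\ub\rfloor$. Call $n\in S(y)$ \emph{typical} if $n_U\le x^{\eps/2}$ for every set $U$ of at most $\omega$ primes. Then $\rn$ is typical with probability at least $1-e^{-c_1\ub}$.
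\end{lem}

\begin{proof}
For small $c_1$ we have $\omega\le\pi(y)$, so it is enough to consider sets $U$ of exactly $\omega$ primes up to $y$. For each such prime,
\[
\bE\,p^{\sigma v_p(\rn)/2}=\frac{1-p^{-\sigma}}{1-p^{-\sigma/2}}=1+p^{-\sigma/2}\le2.
\]
By independence and Markov's inequality, $\bP(\rn_U>x^{\eps/2})\le2^\omega x^{-\eps\sigma/4}$. Put $L=2+y/\log x$, so that $\pi(y)\ll\ub L$. Summing over $U$, we see that the logarithm of the probability that $\rn$ is not typical is at most
\[
\omega\log\frac{2e\pi(y)}\omega-\frac{\eps\sigma}4\log x
\le c_1\ub\Big(\log\frac L{c_1}+O(1)\Big)-\frac{\eps\sigma}4\log x,
\]
where the $O(1)$ does not depend on $c_1$. By \eqref{saddle}, $\sigma\log x\gg\ub\log L$. The right side is thus at most $-c_1\ub$ if $c_1$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Fix the index $k$ in \eqref{minor}. Put $\delta=\frac14y^{-k\ell}$, and for $\theta\in\bR$ let
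\[
E(\theta)=\big\{n\in S(y):\ x^{1-\eps}\le n\le x,\ \|\theta n^k\|\le\delta\big\}.
\]

\subsection{A large exponential sum forces concentration}
The hypothesis \eqref{minor} is not used in this subsection.

\begin{prop}\label{high}
For every multiplicative function $f$ with $|f|\le1$,
\[
\big|\bE\big[f(\rn)e(P(\rn))w(\rn)\big]\big|
\le5e^{-\tau^2\ell/3}+x^{-\eps\sigma/2}
+e^{2\ell}\sum_{1\le q\le y^{\ell/(4A)}}\bP\big(\rn\in E(q\alpha_k)\big).
\]
\end{prop}

\begin{proof}
Let $F(n)=f(n)e(P(n))w(n)$. In the notation of Lemma \ref{split}, define for $n\in S(y)$
\[
I(n)=\sum_{m_1\in\cM_1}\sum_{m_2\in\cM_2}\bP(\rmm_1=m_1)\,\bP(\rmm_2=m_2)\,F(nm_1m_2).
\]
Then $|I(n)|\le1$, and Lemma \ref{split}(2) gives
\begin{equation}\label{condition}
|\bE F(\rn)|\le4e^{-\tau^2\ell/3}+\bE|I(\rn')|.
\end{equation}
If $n>x$, then $I(n)=0$. If $n<x^{1-\eps}$, then $|I(n)|\le(Z^2x^{-\eps})^\sigma\le x^{-\eps\sigma/2}$ by \eqref{small}.

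Now let $x^{1-\eps}\le n\le x$, and suppose that $|I(n)|\ge Z^{-\tau}$. The sets $\cP_1$ and $\cP_2$ are disjoint, so
\[
f(nm_1m_2)=f(n_{\cP_1}m_1)\,f(n_{\cP_2}m_2)\qquad(m_1\in\cM_1,\ m_2\in\cM_2).
\]
By Lemma \ref{split}(3), $Z^{2-8\tau}I(n)$ is therefore a sum of the shape considered in Lemma \ref{bilinear}, with $W(m)=w(nm)$ and $R(t)=P(nt)$. Its modulus is at least $Z^{2-9\tau}\ge Z^{-10\tau}Z^2\log Z$. We apply that lemma with $\eta=Z^{-10\tau}$, noting that $\eta^{-B}=Z^{1/(8A)}\le y^{\ell/(4A)}$. It provides an integer $1\le q\le y^{\ell/(4A)}$ such that
\[
\|q\alpha_kn^k\|\le Z^{1/(8A)-2k}\le y^{-3k\ell/2}\le\delta.
\]
Thus $n\in E(q\alpha_k)$. We have shown that
\[
\bE|I(\rn')|\le x^{-\eps\sigma/2}+Z^{-\tau}
+\sum_{1\le q\le y^{\ell/(4A)}}\bP\big(\rn'\in E(q\alpha_k)\big).
\]
Since $Z^{-\tau}\le e^{-\tau^2\ell/3}$, the proposition follows from \eqref{condition} and Lemma \ref{split}(4).
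\end{proof}

\subsection{The minor arc condition prevents concentration}

\begin{prop}\label{low}
There is $c_2>0$ with the following property. If $\theta\in\bR$ satisfies
\begin{equation}\label{thetaminor}
\|r\theta\|>x^{\kappa-k}\qquad\text{for all integers }1\le r\le x^{\kappa/2},
\end{equation}
then
\[
\bP\big(\rn\in E(\theta)\big)\ll y^{-\ell/(2A)}+(\log\log x)\,e^{-c_2\ub}.
\]
\end{prop}

We fix such a $\theta$ for the rest of this subsection. Let $E^*$ be the set of elements of $E(\theta)$ which are typical in the sense of Lemma \ref{spread}, and put $K=\lceil2/\eps\rceil\ge4$.

For $n\in E^*$, let $a=a(n)$ be the integer nearest to $\theta n^k$, and let $r$ be the denominator of $a/n^k$ in lowest terms. Then
\[
\|r\theta\|\le r\,|\theta-a/n^k|\le rn^{-k}\le rx^{\kappa/2-k}.
\]
Comparing this with \eqref{thetaminor}, we find that
\begin{equation}\label{rlarge}
r>x^{\kappa/2}.
\end{equation}
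In particular $a\ne0$. For each prime $p\le y$ we define
\[
t_p=\Big\lfloor\frac{v_p(a)}k\Big\rfloor,\qquad s_p=1+\Big\lfloor\frac{t_p}K\Big\rfloor.
\]
These numbers depend on $n$. We say that $p$ is \emph{good for $n$} if $t_p+s_p\le v_p(n)$.

\begin{lem}\label{good}
For every $n\in E^*$, more than $\omega$ primes are good for $n$.
\end{lem}

\begin{proof}
Write $z_+=\max(z,0)$. We have $v_p(r)=(kv_p(n)-v_p(a))_+\le k(v_p(n)-t_p)_+$, so \eqref{rlarge} gives
\[
\prod_{p\le y}p^{(v_p(n)-t_p)_+}\ge r^{1/k}>x^\eps.
\]
If $p$ is not good, then $v_p(n)-t_p\le t_p/K$, and hence $(v_p(n)-t_p)_+\le v_p(n)/K$. Such primes contribute at most $n^{1/K}\le x^{\eps/2}$ to the product. The set $U$ of good primes therefore satisfies $n_U>x^{\eps/2}$. As $n$ is typical, $|U|>\omega$.
\end{proof}

A \emph{marked integer} is a pair $(n,T)$, where $n\in E^*$ and $T$ is a non-empty set of primes which are good for $n$. To such a pair we attach
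\[
G=\prod_{p\in T}p^{t_p},\qquad H=\prod_{p\in T}p^{s_p},\qquad N=\frac n{GH}.
\]
By the definition of a good prime, $N$ is an integer, and so $N\in S(y)$. We say that $(n,T)$ \emph{has level} $D\ge1$ if
\begin{equation}\label{level}
H\le D\le y^\ell G.
\end{equation}
A marked integer may have many levels. The next lemma is the central step of the proof.

\begin{lem}\label{switch}
Let $D\ge1$ and $j\in\bN$. Let $\cF(D,j)$ be the set of marked integers $(n,T)$ of level $D$ with $|T|=j$. Then the map $(n,T)\mapsto N$ is at most $K^j$-to-one on $\cF(D,j)$. Consequently,
\begin{equation}\label{switchbound}
\sum_{(n,T)\in\cF(D,j)}\bP(\rn=n)\le K^j.
\end{equation}
\end{lem}

\begin{proof}
To $(n,T)$ we associate the rational number $\rho=a/(GH)^k$. Dividing the inequality $|\theta n^k-a|\le\delta$ by $(GH)^k$, we obtain
\begin{equation}\label{approx}
|\theta N^k-\rho|\le\delta\,(GH)^{-k}.
\end{equation}
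Moreover $\rho H^k$ is an integer, because $G^k$ divides $a$.

We first show that $N$ determines $\rho$. Let $(n',T')\in\cF(D,j)$ have the same image $N$, and denote its data by $G',H',\rho'$. By \eqref{level}, $H'\le D\le y^\ell G$ and $H\le D\le y^\ell G'$. Hence \eqref{approx} gives
\[
|\rho-\rho'|\,(HH')^k\le\delta\Big(\frac{H'}G\Big)^k+\delta\Big(\frac H{G'}\Big)^k
\le2\delta y^{k\ell}=\frac12.
\]
The left side is an integer, so $\rho=\rho'$.

Next, the denominator of $\rho$ in lowest terms is composed of primes in $T$. Since $kt_p\le v_p(a)<k(t_p+1)$, the exponent of $p\in T$ in this denominator is
\[
k(t_p+s_p)-v_p(a)\in\big(k(s_p-1),\,ks_p\big].
\]
In particular the exponent is positive. Thus $\rho$ determines $T$ and the numbers $s_p$, $p\in T$. Each value of $s_p$ leaves $K$ possibilities for $t_p$. So there are at most $K^j$ possibilities for $n=NGH$, which proves the first assertion.

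Finally, $N\le n$ and $\sigma>0$, so $\bP(\rn=n)\le\bP(\rn=N)$. Summing over $\cF(D,j)$ gives \eqref{switchbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $E_1$ be the set of $n\in E^*$ which have at least $\omega/2$ good primes with $t_p<K$. Let $E_2$ be the set of $n\in E^*$ which have at least $\omega/2$ good primes with $t_p\ge K$. By Lemma \ref{good}, $E^*=E_1\cup E_2$. We shall use that, for $1\le j\le\omega/2$, a set with at least $\omega/2$ elements has at least $(\omega/(2j))^j$ subsets of size $j$.

Let $n\in E_1$, and let $T$ be any set of $\ell$ good primes with $t_p<K$. Note that $\ell\le\omega/2$ by \eqref{small}. We have $s_p=1$ for $p\in T$, so $H\le y^\ell$ and $(n,T)$ has level $y^\ell$. Hence \eqref{switchbound} gives
\begin{equation}\label{shallow}
\bP(\rn\in E_1)\le\Big(\frac{2K\ell}\omega\Big)^\ell\le y^{-\ell/(2A)}.
\end{equation}
For the last inequality we used $\ell\le y^{1/(80A)}$ and $\omega\gg y^{1/A}/\log y$.

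Now let $n\in E_2$. Put $j=\lfloor\omega/(4K)\rfloor\ge1$, and let $T$ be any set of $j$ good primes with $t_p\ge K$. For $p\in T$ we have $s_p\le2t_p/K\le t_p/2$. Therefore $H\ge2$ and $H^2\le G\le x$. Let $D$ be the least number of the form $2^{2^i}$, with an integer $i\ge0$, such that $D\ge H$. Then $D\le H^2\le G$, so $(n,T)$ has level $D$. Since $D\le x$, there are $O(\log\log x)$ possible values of $D$. Summing \eqref{switchbound} over these values, we obtain
\begin{equation}\label{deep}
\bP(\rn\in E_2)\ll(\log\log x)\Big(\frac{2Kj}\omega\Big)^j\le(\log\log x)\,2^{-j}.
\end{equation}
Here $j\gg\ub$. By Lemma \ref{spread}, the set $E(\theta)\setminus E^*$ has probability at most $e^{-c_1\ub}$. Adding this to \eqref{shallow} and \eqref{deep} completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{small}, every $q\le y^{\ell/(4A)}$ is at most $x^{\kappa/2}$. It follows from \eqref{minor} that $\theta=q\alpha_k$ satisfies \eqref{thetaminor}. We combine \eqref{transfer}, the first estimate in \eqref{saddle}, and Propositions \ref{high} and \ref{low}. They show that the left side of \eqref{mainbound} is
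\[
\ll y\Big(e^{-\tau^2\ell/3}+e^{2\ell}y^{-\ell/(4A)}\Big)
+y\Big(x^{-\eps\sigma/2}+e^{2\ell}y^{\ell/(4A)}(\log\log x)\,e^{-c_2\ub}\Big).
\]
Since $\ell=\lfloor y^\tau\rfloor$, the first summand is $O(\exp(-y^{\tau/2}))$. We have $\sigma\log x\gg\ub$ by \eqref{saddle}, and $\ell\log y=o(\ub)$ by \eqref{small}. The second summand is therefore $O((\log\log x)e^{-c\ub})$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diothm}]
We may assume that the constant $c$ in Theorem \ref{mainthm} is at most $1/(2A)$. Let $C=4/c$, let $x$ be large, and assume \eqref{range}. If $y\le\log x$, then $\ub=y/\log y\ge\frac C2\log_3x$. If $y>\log x$, then $\ub\ge\log x/(A\log\log x)\ge\frac C2\log_3x$. In both cases $\log\log x\le e^{c\ub/2}$. In view of \eqref{ubar}, this gives
\begin{equation}\label{simplified}
e^{-y^c}+(\log\log x)\,e^{-c\ub}\ll e^{-y^c}.
\end{equation}

Let $\alpha_k$, with $k\ge1$, be a coefficient of $P$ such that $\|r\alpha_k\|\ge\gamma r^{-M}$ for all $r\in\bN$. We may take $M\ge1$, and we choose $\kappa=1/(10M)$. For $1\le h,r\le x^\kappa$ and large $x$,
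\[
\|rh\alpha_k\|\ge\gamma x^{-1/5}>x^{\kappa-k}.
\]
Thus $hP$ satisfies \eqref{minor} for all $1\le h\le x^\kappa$. The case $h=1$, together with \eqref{simplified}, gives \eqref{daboussi}.

For \eqref{discrepancy} we take $f=1$ and apply the Erd\H{o}s--Tur\'an inequality with the frequencies $h\le e^{y^c}$. These are admissible, because $e^{y^c}\le e^{\sqrt{\log x}}\le x^\kappa$. The discrepancy is then $O(y^ce^{-y^c})$, and we finish by halving $c$.
\end{proof}

\section{Rational and Liouville frequencies}

\begin{proof}[Proof of Corollary \ref{subgroup}]
We apply Theorem \ref{mainthm} with $x=q^2$, $A=d=1$ and $\kappa=1/4$. Let $(a,q)=1$ and $h\in\Gamma$. For $1\le r\le x^{1/4}=q^{1/2}$ we have $\|rah/q\|\ge1/q>x^{-3/4}$. So the polynomial $P(t)=aht/q$ satisfies \eqref{minor}. The class of every $n\in S(x,y)$ lies in $\Gamma$, and hence
\[
\sum_{h\in\Gamma}e(ah/q)=\sum_{h\in\Gamma}\frac1{\Psi(x,y)}\sum_{n\in S(x,y)}e(ahn/q).
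\]
If the constant $C$ in the corollary is large enough, then \eqref{simplified} applies. Each inner average is then $O(e^{-y^c})$.
\end{proof}

Finally, we show that the Diophantine hypothesis in Theorem \ref{diothm} cannot be replaced by irrationality.

\begin{prop}\label{liouville}
Let $y=y(x)$ tend to infinity, with $y\le\log x$. Then there is a Liouville number $\alpha$ such that
\[
\limsup_{x\to\infty}\frac1{\Psi(x,y)}\bigg|\sum_{n\in S(x,y)}e(\alpha n)\bigg|=1.
\]
\end{prop}

\begin{proof}
By \cite[Theorem 3]{HT86}, uniformly for $z\ge y\ge2$,
\[
\Psi(2z,y)=2^{\sigma(z,y)}\Psi(z,y)\left(1+O\Big(\frac{\log y}{\log z}+\frac{\log y}y\Big)\right).
\]
If $z\asymp x$, then $\sigma(z,y)\to0$ by \eqref{HT2}. Hence $\Psi(x/2^b,y)\sim\Psi(x,y)$ for each fixed $b$. In other words, the proportion of elements of $S(x,y)$ which are divisible by $2^b$ tends to $1$.

Starting from $b_1=1$, we choose $x_i\ge i$ and integers $b_{i+1}$ alternately. We take $x_i$ so large that a proportion at least $1-1/i$ of $S(x_i,y(x_i))$ is divisible by $2^{b_i}$. We then take $b_{i+1}>(i+1)b_i$ with $2^{b_{i+1}}>2ix_i$. The number $\alpha=\sum_i2^{-b_i}$ is a Liouville number. It satisfies $\|\alpha n\|\le1/i$ whenever $n\le x_i$ and $2^{b_i}$ divides $n$. The normalised sum therefore tends to $1$ along the sequence $x_i$.
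\end{proof}

\appendix
\section{Proof of Lemma \ref{bilinear}}\label{appendix}

We use the following inverse form of Weyl's inequality. It is the case of \cite[Theorem 8.6]{GT12} in which the nilmanifold is $\bR/\bZ$ and all side lengths are equal. This case is not affected by the erratum to that paper. The theorem is stated there in the basis of binomial coefficients, and passing to monomials multiplies $q$ by a bounded integer.

\begin{lem}\label{weyl}
For $s,D\in\bN$ there is $B_0\ge1$ with the following property. Let $0<\eta<1/2$ and $Z\in\bN$, and let $g$ be a real polynomial of degree at most $D$ in $s$ variables. If
\[
\bigg|\sum_{m\in\{1,\dots,Z\}^s}e(g(m))\bigg|\ge\eta Z^s,
\]
then there is an integer $1\le q\le\eta^{-B_0}$ such that $\|q\beta\|\le\eta^{-B_0}Z^{-i}$ whenever $\beta$ is the coefficient in $g$ of a monomial of total degree $i\ge1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{bilinear}]
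By partial summation, on $\{1,\dots,Z^2\}$ we can write $W=\sum_{T\le Z^2}\lambda_T\mathbf 1_{[1,T]}$ with $\sum_T|\lambda_T|\le2$. By \cite[Lemma 13.11]{IK04}, for each $T\ge1$ there is a function $h_T$ on $\bR$ such that $\int|h_T|\le\log(6T)$ and
\[
\mathbf 1_{[1,T]}(m)=\int_\bR h_T(t)\,m^{it}\,dt\qquad(m\in\bN).
\]
We have $2\log(6Z^2)\le10\log Z$. Hence, for some $t\in\bR$,
\[
\bigg|\sum_{m_1,m_2\le Z}a_{m_1}m_1^{it}\,b_{m_2}m_2^{it}\,e(R(m_1m_2))\bigg|
\ge\frac\eta{10}Z^2\ge\eta^5Z^2.
\]
Two applications of the Cauchy--Schwarz inequality remove the coefficients and give
\[
\sum_{m_1,m_1',m_2,m_2'\le Z}
e\big(R(m_1m_2)-R(m_1'm_2)-R(m_1m_2')+R(m_1'm_2')\big)\ge\eta^{20}Z^4.
\]
The phase is a polynomial of degree at most $2d$ in four variables. For $1\le j\le d$, its coefficient of $m_1^jm_2^j$ is $\beta_j$. Lemma \ref{weyl} now gives the claim with $B=20B_0$.
\end{proof}

\end{document}
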